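# A short proof that a normal associated graded ring has the class group of its base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak p$ be a prime ideal of finite projective dimension in a Cohen–Macaulay ring $R$. Hong proved that if $\mathrm{gr}_{\mathfrak p}R$ is a normal domain, then its divisor class group is that of $R/\mathfrak p$. We give a short proof from textbook facts, valid in every Noetherian ring. Its main step is to square one inclusion of ideals. The same step gives a short proof of Hong's theorem on integrally closed conormal modules.

## 1. Introduction

Throughout, $R$ is a commutative Noetherian ring and $\mathfrak p$ is a prime ideal of finite projective dimension. We write
$$A=R/\mathfrak p,\qquad K=\operatorname{Frac}A,\qquad g=\operatorname{ht}\mathfrak p,\qquad G=\bigoplus_{n\ge0}\mathfrak p^n/\mathfrak p^{n+1}.$$

**Theorem A.** *If $A$ and $G$ are normal domains, then*
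$$\operatorname{Cl}(A)\longrightarrow \operatorname{Cl}(G),\qquad [L]\longmapsto[LG],$$
*is a well-defined group isomorphism. In particular, if $A$ is factorial, so is $G$.*

As usual, $[LG]$ is the class of the divisorial hull of $LG$.

### Previous results

For $R$ Cohen–Macaulay and $\dim A\ge2$, Theorem A is the main result of Hong [Ho, Theorem 3.1]. That proof, the only one I know, has four steps.

1. It invokes Johnson and Ulrich's theorem on Serre's conditions for associated graded rings [JU, Theorem 2.4]. For primes $Q\supseteq\mathfrak p$, this bounds the analytic spread of $\mathfrak pR_Q$ by $\max\{g,\operatorname{ht}Q-2\}$.
2. It adjoins a variable $x$, shows that $\alpha+\beta x$ is prime in $G[x]$ for every $A$-regular sequence $\alpha,\beta$, and inverts all these elements.
3. It uses [JU] again, with the Cowsik–Nori theorem [CN], to show that the resulting ideal is locally a complete intersection.
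4. It computes the class group of the symmetric algebra of a projective module.

### What is new

The proof below uses none of these steps. It needs no analytic spreads, reductions, Rees algebras, generic elements or dimension formulas. As a result, the Cohen–Macaulay and dimension hypotheses disappear.

The contribution is the direct proof of Lemma 2. That lemma says that if $G$ is a domain and the maximal ideal of $R$ becomes principal at one point of the closed fibre of $G$, then $\mathfrak p$ is a complete intersection. Normality supplies this hypothesis at every prime divisor of $G$, and Theorem A follows by comparing divisors.

The other ingredients are classical. Lemma 1 is the induction familiar from Serre's characterization of regular rings, and Section 4 is Nagata's localization argument for class groups (see [F, §7]). Both are written out in full. As I recall it, the idea of treating separately the part of an ideal lying in $\mathfrak m^2$ comes from the work of Huneke, Simis and Vasconcelos [HSV] and Johnson and Ulrich [JU], and I claim no novelty for it. The statement of [JU] above is quoted from [Ho]. No result of these three papers is used.

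Sections 2–4 contain the whole proof of Theorem A. Section 5 deduces the other theorem announced in the introduction of [Ho].

We use throughout Rees's theorem: if an ideal $I$ is generated by a regular sequence, then $\mathrm{gr}_IR$ is a polynomial ring over $R/I$ on the initial forms of that sequence [BH, Theorem 1.1.8].

## 2. A classical lemma

For a proper ideal $I$ of a local ring $(R,\mathfrak m,k)$, put
$$s(I)=\dim_k\,(I+\mathfrak m^2)/\mathfrak m^2 .$$

**Lemma 1.** *If $\operatorname{pd}_RR/I<\infty$ and $s(I)\ge\operatorname{ht}I$, then $I$ is generated by a regular sequence.*

*Proof.* We use two textbook facts.

* **(a)** (Auslander–Buchsbaum; see [BH, §1.4].) A nonzero ideal of finite projective dimension in a local ring contains a nonzerodivisor.
* **(b)** (Nagata [N, §27].) Let $x\in\mathfrak m\setminus\mathfrak m^2$ be a nonzerodivisor. A finite $R/xR$-module of finite projective dimension over $R$ has finite projective dimension over $R/xR$.

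Induct on $\operatorname{ht}I$. If $I=0$, there is nothing to prove. Otherwise (a) gives $s(I)\ge\operatorname{ht}I\ge1$, so $I\not\subseteq\mathfrak m^2$. By (a) and prime avoidance, $I$ contains a nonzerodivisor $x\notin\mathfrak m^2$. Passing to $I/xR\subset R/xR$ lowers $s$ by exactly one and the height by at least one. By (b), the projective dimension stays finite. Hence $I/xR$ is generated by a regular sequence, and so is $I$. ∎

For completeness, here are proofs of the two facts.

*Proof of (a).* Let $\chi$ be the alternating sum of the ranks in a finite free resolution of $R/I$. For every $Q\in\operatorname{Ass}R$, the Auslander–Buchsbaum formula shows that $(R/I)_Q$ is free, necessarily of rank $\chi$. If $I$ consists of zerodivisors, it lies in one such $Q$, so $\chi=1$. Then $I_Q=0$ for all $Q\in\operatorname{Ass}R$, and $I=0$.

*Proof of (b)* (cf. [BJM]). Lift the module's minimal $R/xR$-resolution to maps $d$ between free $R$-modules $F_i$. Then $d^2=xt$ for some maps $t$, and $dt=td$. The entries of $t$ lie in $\mathfrak m$ because $x\notin\mathfrak m^2$. The modules $F_i\oplus F_{i-1}$ form a complex under
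$$D(v,w)=(dv+xw,\,-tv-dw).$$
This complex maps onto the given resolution by $(v,w)\mapsto v\bmod x$. The kernel is exact, since any cycle $(xv,w)$ equals $D(0,v)$. So the complex is a minimal $R$-resolution of the module, and $F_i=0$ for large $i$.

By Krull's height theorem, Lemma 1 applies to the maximal ideal of $R_{\mathfrak p}$. This recovers Serre's theorem that $R_{\mathfrak p}$ is regular, and gives
$$G\otimes_AK=K[T_1,\dots,T_g].\tag{1}$$

## 3. The key lemma

**Lemma 2.** *Let $(R,\mathfrak m,k)$ be local and let $G$ be a domain. Suppose that $\mathfrak mG_P$ is principal for some prime $P\supseteq\mathfrak mG$ of $G$. Then $\mathfrak p$ is generated by a regular sequence. Consequently $G$ is a polynomial ring over $A$.*

*Proof.* The case $\mathfrak p=\mathfrak m$ was just treated, so assume $\mathfrak p\neq\mathfrak m$. For $c\in\mathfrak p^n$, write $[c]_n$ for its class in $G_n$.

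**Step 1: if $y\in\mathfrak p\cap\mathfrak m^2$, then $[y]_1\in\mathfrak mG_P$.**

Since $G_P$ is local and $\mathfrak mG_P\ne0$, we have $\mathfrak mG_P=aG_P$ for some $a\in\mathfrak m\setminus\mathfrak p$. The homogeneous ideal $(aG:_G\mathfrak mG)$ is therefore not contained in $P$. Choose in it a homogeneous element $[h]_n\notin P$. In $R$, this says
$$h\,\mathfrak m\subseteq a\,\mathfrak p^n+\mathfrak p^{n+1}.$$
Squaring this inclusion, we can write
$$h^2y=a^2c+w,\qquad c\in\mathfrak p^{2n},\quad w\in a\,\mathfrak p^{2n+1}+\mathfrak p^{2n+2}.$$
Both $h^2y$ and $w$ lie in $\mathfrak p^{2n+1}$, so $[a]_0^2\,[c]_{2n}=0$. As $G$ is a domain, $c\in\mathfrak p^{2n+1}$. Hence $h^2y\in a\,\mathfrak p^{2n+1}+\mathfrak p^{2n+2}$, that is,
$$[h]_n^2\,[y]_1\in aG.$$
Since $[h]_n$ is a unit in $G_P$, Step 1 follows.

**Step 2: $s(\mathfrak p)\ge g$.**

Put $s=s(\mathfrak p)$ and write $\mathfrak p=(x_1,\dots,x_s)+(\mathfrak p\cap\mathfrak m^2)$. The $A$-algebra $G$ is generated in degree one. So by Step 1, $G_P/\mathfrak mG_P$ is a localization of the $k$-algebra generated by the images of $[x_1]_1,\dots,[x_s]_1$.

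Let $\Omega=\Omega_{G_P/A}$ be the module of Kähler differentials, a finite $G_P$-module. It follows that
$$\Omega/\mathfrak m\Omega=\Omega_{(G_P/\mathfrak mG_P)/k}$$
is generated by $s$ elements. By Nakayama's lemma, so is $\Omega$. But by (1), the localization of $\Omega$ at the zero ideal is $\Omega_{K(T_1,\dots,T_g)/K}$, which has dimension $g$. Thus $s\ge g$.

Lemma 1 now finishes the proof. ∎

## 4. Proof of Theorem A

For a prime $\mathfrak q=Q/\mathfrak p$ of $A$, put $G_{\mathfrak q}=G\otimes_AA_{\mathfrak q}$. This is the associated graded ring of $\mathfrak pR_Q$. Call a height-one prime $P$ of $G$ *vertical* if $P\cap A\ne0$.

Let $P$ be vertical and let $\mathfrak q=P\cap A$. Since $G_P$ is a discrete valuation ring, $\mathfrak qG_P$ is principal. By Lemma 2 applied to $R_Q$, the ring $G_{\mathfrak q}$ is a polynomial ring over $A_{\mathfrak q}$. Thus $\mathfrak qG_{\mathfrak q}$ is a nonzero prime inside the height-one prime $PG_{\mathfrak q}$. Therefore
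$$PG_{\mathfrak q}=\mathfrak qG_{\mathfrak q}\qquad\text{and}\qquad\operatorname{ht}\mathfrak q=1.$$
In particular, $\mathfrak q$ determines $P$, and the normalized valuation $v_P$ restricts to $v_{\mathfrak q}$ on $K$.

Every height-one prime $\mathfrak q$ of $A$ arises in this way. Indeed, a uniformizer of $A_{\mathfrak q}$ is a nonunit of the graded ring $G_{\mathfrak q}$. Any prime minimal over it has height one and lies over $\mathfrak q$.

We obtain an isomorphism $j$ from $\operatorname{Div}(A)$ onto the subgroup of $\operatorname{Div}(G)$ generated by the vertical primes. The valuations of nonvertical primes vanish on $K^\times$, so
$$j(\operatorname{div}_AL)=\operatorname{div}_G(LG)$$
for every nonzero fractional ideal $L$ of $A$. In particular, $j$ preserves principal divisors and induces the homomorphism $[L]\mapsto[LG]$.

The nonvertical height-one primes of $G$ correspond to the height-one primes of $G\otimes_AK=K[T_1,\dots,T_g]$.

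*Surjectivity.* This polynomial ring is factorial. So every divisor of $G$ differs by a principal divisor from one supported on vertical primes, that is, from one in the image of $j$.

*Injectivity.* If $j(D)=\operatorname{div}_G(f)$, then $f$ is a unit of $K[T_1,\dots,T_g]$. Hence $f\in K^\times$ and $D=\operatorname{div}_A(f)$. ∎

## 5. The theorem on conormal modules

Put $E=\mathfrak p/\mathfrak p^2$. When $G$ is a domain, it is the Rees algebra of $E$, by (1). If also $A$ is normal, then $E$ is *integrally closed* precisely when every element of $E\otimes_AK$ that is integral over $G$ lies in $E$.

**Theorem B.** *Let $(R,\mathfrak m,k)$ be Gorenstein local and let $A$ be normal of dimension $2$. Suppose that $G$ is a domain and that the natural map $\operatorname{Sym}_A(E)\to G$ is an isomorphism. The following are equivalent:*

* *(i) $E$ is integrally closed;*
* *(ii) $G$ is normal;*
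* *(iii) $\mathfrak p$ is generated by a regular sequence.*

The hypothesis on $\operatorname{Sym}_A(E)$ holds whenever $\mathfrak p$ is generated by a $d$-sequence [Hu]. So Theorem B contains [Ho, Theorem 4.3]. The proof there uses $\mathfrak m$-full modules, determinantal divisors, and Gulliksen's theorem on Koszul homology. We keep Hong's exact sequence (2) below and replace those three tools by Lemma 2.

*Proof.* The implications (iii)⇒(ii)⇒(i) are immediate. Assume (i), and let $\nu$ be the minimal number of generators of $\mathfrak p$.

The ring $G/\mathfrak mG$ is a polynomial ring over $k$ in $\nu$ variables. Hence $P=\mathfrak mG$ is a nonzero prime, and $\nu<\dim G=\dim R=g+2$. If $\nu=g$, then (iii) holds because $R$ is Cohen–Macaulay. So suppose $\nu=g+1$.

The ring $A$ is Cohen–Macaulay, being normal of dimension two. The first Koszul homology of $g+1$ generators of $\mathfrak p$ is $\operatorname{Ext}^g_R(A,R)=\omega_A$ [BH, Theorems 1.6.16 and 3.3.7]. We obtain an exact sequence
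$$0\to\omega_A\to A^{g+1}\to E\to0.\tag{2}$$
It is exact on the left because $E$ has rank $g$ and $\omega_A$ is torsion-free of rank one. It does not split, since the generators are minimal.

Now $\operatorname{Ext}^1_A(-,\omega_A)$ vanishes on maximal Cohen–Macaulay modules, so the torsion-free module $E$ has depth one. Take $0\ne a\in\mathfrak mA$ and an element $e\in E$ representing a nonzero socle element of $E/aE$. Then $z=e/a$ satisfies $z\notin E$ and $\mathfrak mz\subseteq E$.

If $\mathfrak mz\subseteq\mathfrak mE$, then $zP\subseteq P$. This makes $z$ integral over $G$, contrary to (i). So $bz\in E\setminus\mathfrak mE$ for some $b\in\mathfrak m$. Then $bz\notin P$ and $(bz)\mathfrak m\subseteq bG$, so $\mathfrak mG_P=bG_P$. Lemma 2 gives (iii). ∎

## References

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[BJM] P. A. Bergh, D. A. Jorgensen and W. F. Moore, *A converse to a construction of Eisenbud–Shamash*, arXiv:1811.05508.

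[CN] R. C. Cowsik and M. V. Nori, *On the fibres of blowing up*, J. Indian Math. Soc. 40 (1976), 217–222.

[F] R. M. Fossum, *The Divisor Class Group of a Krull Domain*, Springer, 1973.

[Ho] J. Hong, *Rees algebras of conormal modules*, arXiv:math/0308272 (2003).

[HSV] C. Huneke, A. Simis and W. V. Vasconcelos, *Reduced normal cones are domains*, Contemp. Math. 88 (1989), 95–101.

[Hu] C. Huneke, *On the symmetric and Rees algebra of an ideal generated by a $d$-sequence*, J. Algebra 62 (1980), 268–275.

[JU] M. Johnson and B. Ulrich, *Serre's condition $R_k$ for associated graded rings*, Proc. Amer. Math. Soc. 127 (1999), 2619–2624.

[N] M. Nagata, *Local Rings*, Interscience, 1962.
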